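# A short proof of consistency under unknown interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sävje, Aronow and Hudgens showed that the Horvitz–Thompson and Hájek estimators converge to an average treatment effect when units interfere in limited but unknown ways. We give a short, self-contained proof of their result, with all of its rates and under its original moment conditions. It covers Bernoulli, complete and paired randomization as well as arbitrary designs. One lemma reduces every case to two covariance bounds. For complete randomization, a coupling replaces the hypergeometric calculations of the original proof. The coupling also removes one assumption and shows that complete randomization attains the same rate as Bernoulli randomization.

## 1 Introduction

Experiments are often analyzed as though each outcome responded to one treatment only, even when the subjects plainly affect one another. Sävje, Aronow and Hudgens (2021), henceforth SAH, explained why this practice can succeed. If most pairs of outcomes are not affected by a common treatment, and the design does not align with the interference, then the usual estimators approach the *expected average treatment effect* (EATE).

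Their proof treats four classes of designs in turn. It passes through about twenty lemmas and imports a covariance inequality from the theory of mixing processes. Complete randomization is the most laborious case. There, ratios of hypergeometric probabilities are expanded and bounded, and units exposed to many treatments are handled separately.

This paper makes two contributions. The first is a proof that uses three short lemmas and nothing beyond elementary probability. The bias and the variance of the Horvitz–Thompson estimator are both sums of covariances between functions of treatments. A design therefore matters only through how strongly it can correlate functions of *disjoint* sets of treatments. Bounding that correlation takes a few lines for each design, with no binomial coefficients, truncation or Taylor expansion.

The second contribution is a stronger conclusion for complete randomization. SAH require that the average unit be affected by $o(n^{1/2})$ treatments, in addition to their basic restriction on the interference. We show that this condition, and the corresponding term in the rate, can be deleted.

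The results proved here are Propositions 2–6 and Corollary 1 of SAH, in the numbering of the arXiv version. Together they form the main consistency theorem of that paper. We do not revisit its results on variance estimation and external validity.

## 2 Related work

The framework, the assumptions and the measures of interference are those of SAH. So is the plan of passing through the estimand of Hudgens and Halloran (2008). Their variance argument for the Bernoulli design is already short, and we keep it. The savings concern the dependent designs and the Hájek estimator.

Later work has mostly pursued other questions. Li and Wager (2022) obtain faster rates under a random graph model. Owusu and Avila Márquez (2026) study the gap between the two estimands defined below when assignments are dependent. He and Tchetgen Tchetgen (2026) use couplings to prove central limit theorems under complete randomization, given control of the largest neighborhood. Park and Wager (2026) construct variance estimators from spectral gaps of common designs.

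Closest to the present argument is Karwa, Airoldi and Rubin (2026). They split the variance of unbiased weighted estimators into a diagonal term, an overlap term and a residual term due to the design, and they study the last under complete randomization. The variance step of our Lemma A1 has the same shape. We have not compared their residual bound with ours, and the improvement we claim is relative to SAH.

The probabilistic tools are borrowed. Lemma A2 bounds a maximal correlation. Such bounds belong to the known spectral theory of sampling without replacement (Diaconis and Shahshahani, 1987; see also Chang and Chen, 2024), and we claim no novelty for the inequality itself. Our proof combines the extremal pair of Rényi (1959) with the method of Chen (1998), who bounds an eigenvalue by coupling and tracking the Lipschitz constant of its eigenfunction (Levin and Peres, 2017, Theorem 13.1). Lemma A3 is the inequality of Davydov (1970). We prove it by a shortened form of the argument of Rio (1993), which starts from an identity of Hoeffding (1940).

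## 3 Treatment effects under interference

There are $n$ units, and unit $i$ has a fixed response function $y_i:\{0,1\}^n\to\mathbb R$. The assignment $\mathbf Z=(Z_1,\dots,Z_n)$ is random, and its distribution is the design. Write $Y_i=y_i(\mathbf Z)$ and $p_i=\Pr(Z_i=1)$. Let $y_i(z;\mathbf Z_{-i})$ be the response when the $i$th coordinate of $\mathbf Z$ is replaced by $z$. For a set of units $S$, let $\mathbf Z_S=(Z_\ell)_{\ell\in S}$. We write $\|\cdot\|_q$ for the $L_q$ norm under the design.

**Definition 1 (Estimands).** The expected average treatment effect and the average distributional shift effect are

$$
\tau_{\rm EATE}=\frac1n\sum_{i=1}^n \mathrm E\big[y_i(1;\mathbf Z_{-i})-y_i(0;\mathbf Z_{-i})\big],
$$

$$
\tau_{\rm ADSE}=\frac1n\sum_{i=1}^n\Big(\mathrm E[Y_i\mid Z_i=1]-\mathrm E[Y_i\mid Z_i=0]\Big).
$$

**Definition 2 (Estimators).** For $z\in\{0,1\}$, put

$$
w_{iz}=\frac{\mathbf 1[Z_i=z]}{\Pr(Z_i=z)},\qquad
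\hat\mu_z=\frac1n\sum_{i=1}^n w_{iz}Y_i,\qquad
\hat\nu_z=\frac1n\sum_{i=1}^n w_{iz}.
$$

The Horvitz–Thompson and Hájek estimators are

$$
\hat\tau_{\rm HT}=\hat\mu_1-\hat\mu_0,\qquad
\hat\tau_{\rm HA}=\frac{\hat\mu_1}{\hat\nu_1}-\frac{\hat\mu_0}{\hat\nu_0}.
$$

The latter may be given any value when a denominator is zero.

## 4 Quantifying interference

Let $S_i$ consist of $i$ and every unit $\ell$ such that changing $z_\ell$ alone changes $y_i(\mathbf z)$ for some $\mathbf z$. Let $N_i=S_i\setminus\{i\}$. Changing the other coordinates one at a time shows that $Y_i$ is a function of $\mathbf Z_{S_i}$, and that $y_i(z;\mathbf Z_{-i})$ is a function of $\mathbf Z_{N_i}$.

**Definition 3 (Interference dependence).** With $d_{ij}=\mathbf 1[S_i\cap S_j\ne\emptyset]$, let

$$
d_{\rm avg}=\frac1n\sum_{i,j}d_{ij},\qquad C_1=\frac1n\sum_i|S_i|.
$$

If $\ell\in S_i$, then $\ell\in S_i\cap S_\ell$, so $d_{i\ell}=1$. Hence

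$$
1\le C_1\le d_{\rm avg}\le n. \tag{1}
$$

## 5 Large sample properties

We consider any sequence of experiments indexed by $n$. The symbol $\hat\tau$ stands for either estimator. The next two assumptions are in force in all propositions.

**Assumption 1 (Regularity conditions).** For constants $k<\infty$, $q\in[2,\infty]$ and $s\in[1,\infty]$ that do not depend on $n$, and for all $i$ and $z$,

$$
k^{-1}\le p_i\le 1-k^{-1},\qquad \|Y_i\|_q\le k,\qquad \|y_i(z;\mathbf Z_{-i})\|_s\le k .
$$

**Assumption 2 (Restricted interference).** $d_{\rm avg}=o(n)$.

### 5.1 Common experimental designs

#### Bernoulli and complete randomization

A Bernoulli design assigns the treatments independently. Complete randomization draws $\mathbf Z$ uniformly from the assignments with exactly $m$ treated units.

**Proposition 1.** *Under a Bernoulli design, $\hat\tau-\tau_{\rm EATE}=O_p\big(\sqrt{d_{\rm avg}/n}\big)$.*

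**Proposition 2.** *Under complete randomization, the two estimators coincide, and for every $n$,*

$$
\|\hat\tau-\tau_{\rm EATE}\|_2\le 6k^2\sqrt{d_{\rm avg}/n}.
$$

Both estimators are thus consistent under either design, and they are root-$n$ consistent when $d_{\rm avg}$ is bounded.

For complete randomization, SAH also assume $C_1=o(n^{1/2})$ and obtain the rate $\sqrt{d_{\rm avg}/n}+C_1/\sqrt n$. To see the difference, split the sample into groups of size $g$, with everyone in a group interfering with everyone else in it. Then $C_1=d_{\rm avg}=g$. Their result gives consistency for $g=o(n^{1/2})$, while Proposition 2 gives it for $g=o(n)$.

*Remark.* The rate in Proposition 2 cannot be improved, as a rescaled example of SAH shows. Take an integer $h$ with $\sqrt n\le h\le n$. Let $y_i(\mathbf z)=z_1(z_i-1+p_i)$ for $i\le h$, and let $y_i=0$ otherwise. Then $\hat\tau_{\rm HT}=hZ_1/n$, $\tau_{\rm EATE}=hp_1/n$ and $d_{\rm avg}=(h^2+n-h)/n\le 2h^2/n$. The error is always at least $h/(kn)\ge k^{-1}\sqrt{d_{\rm avg}/(2n)}$.

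#### Paired randomization

Here every unit $i$ has a partner $\rho(i)$. One member of each pair is treated, chosen by a fair coin independently across pairs.

**Definition 4 (Alignment with the pairing).** Let $e_{ij}=1$ if $d_{ij}=0$ and some $\ell\in S_i$ has $\rho(\ell)\in S_j$, and let $e_{ij}=0$ otherwise. Put

$$
e_{\rm avg}=\frac1n\sum_{i,j}e_{ij},\qquad R_{\rm sum}=\sum_i\mathbf 1[\rho(i)\in S_i].
$$

**Proposition 3.** *Under paired randomization with $e_{\rm avg}=o(n)$ and $R_{\rm sum}=o(n)$, both estimators are consistent for EATE, and*

$$
\hat\tau-\tau_{\rm EATE}=O_p\Big(\sqrt{d_{\rm avg}/n}+\sqrt{e_{\rm avg}/n}+R_{\rm sum}/n\Big).
$$

### 5.2 Arbitrary experimental designs

Let $\alpha(X,X')$ be the supremum of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $A\in\sigma(X)$ and $B\in\sigma(X')$.

**Definition 5 (Mixing coefficients).** With the convention $0^0=0$, let

$$
\alpha_{\rm ext}=\frac1n\sum_{i,j:\,d_{ij}=0}\alpha(\mathbf Z_{S_i},\mathbf Z_{S_j})^{1-2/q},
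\qquad
\alpha_{\rm int}=\sum_i\alpha(Z_i,\mathbf Z_{N_i})^{1-1/s}.
$$

SAH use the largest $q$ and $s$ for which Assumption 1 holds. Any admissible values will do here.

**Proposition 4.** *Under any design with $\alpha_{\rm ext}=o(n)$,*

$$
\hat\tau-\tau_{\rm ADSE}=O_p\Big(\sqrt{d_{\rm avg}/n}+\sqrt{\alpha_{\rm ext}/n}\Big),
$$

$$
\hat\tau-\tau_{\rm EATE}=O_p\Big(\sqrt{d_{\rm avg}/n}+\sqrt{\alpha_{\rm ext}/n}+\alpha_{\rm int}/n\Big).
$$

*Both estimators are therefore consistent for ADSE, and also for EATE if $\alpha_{\rm int}=o(n)$.*

All proofs are in Supplement A.

## 6 Concluding remarks

The extra condition that SAH impose on complete randomization comes from the quantity they bound. For disjoint sets of $a$ and $b$ treatments, they control the ratio between the joint distribution and the product of the marginals. Their bound is of order $ab/n$, so it says nothing once both sets exceed $\sqrt n$ in size. A variance calculation needs only the correlation, which is at most $(a+b)/n$ for sets of every size. Working with the correlation shortens the proof and removes the condition. In the worst case, fixing the number of treated units costs at most a constant factor relative to independent assignment.

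---

# Supplement A: Proofs

## A1 Overview

For each design we find nonnegative numbers $\gamma_{ij}$ and $\beta_i$ such that

$$
|\operatorname{Cov}(F,G)|\le\gamma_{ij}\|F\|_q\|G\|_q\quad\text{when }d_{ij}=0, \tag{A1}
$$

$$
|\operatorname{Cov}(Z_i,H)|\le\beta_i\|H\|_s, \tag{A2}
$$

for all functions $F$ of $\mathbf Z_{S_i}$, $G$ of $\mathbf Z_{S_j}$ and $H$ of $\mathbf Z_{N_i}$. Lemma A1 turns these numbers into rates. Lemma A2 supplies them for complete randomization, and Lemma A3 for arbitrary designs. The other two designs need no further lemma.

## A2 A lemma for all designs

**Lemma A1.** *Suppose that Assumption 1, (A1) and (A2) hold, and put*

$$
r=\bigg(\frac{d_{\rm avg}}{n}+\frac1{n^2}\sum_{i,j:\,d_{ij}=0}\gamma_{ij}\bigg)^{1/2},
\qquad
\bar\beta=\frac1n\sum_i\beta_i .
$$

*Then $|\tau_{\rm ADSE}-\tau_{\rm EATE}|\le2k^2\bar\beta$ and $\|\hat\tau_{\rm HT}-\tau_{\rm ADSE}\|_2\le2k^2r$. If $r\to0$, both estimators satisfy*

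$$
\hat\tau-\tau_{\rm ADSE}=O_p(r),\qquad \hat\tau-\tau_{\rm EATE}=O_p(r+\bar\beta).
$$

*Proof.* We have $0\le w_{iz}\le k$, $\mathrm E[w_{iz}]=1$ and $\mathrm E[w_{iz}Y_i]=\mathrm E[Y_i\mid Z_i=z]$. In particular, $\mathrm E[\hat\tau_{\rm HT}]=\tau_{\rm ADSE}$.

*Bias.* Let $H=y_i(z;\mathbf Z_{-i})$. Because $w_{iz}Y_i=w_{iz}H$,

$$
\big|\mathrm E[Y_i\mid Z_i=z]-\mathrm E[H]\big|=|\operatorname{Cov}(w_{iz},H)|=\frac{|\operatorname{Cov}(Z_i,H)|}{\Pr(Z_i=z)}\le k^2\beta_i .
$$

Summing over $z$ and averaging over $i$ gives the first bound.

*Variance.* Both $w_{iz}Y_i$ and $w_{iz}$ are functions of $\mathbf Z_{S_i}$ with $L_q$ norm at most $k^2$. Expand the variances of their averages. Use the Cauchy–Schwarz inequality for the pairs with $d_{ij}=1$ and (A1) for the others. This yields

$$
\operatorname{Var}(\hat\mu_z)\le k^4r^2,\qquad\operatorname{Var}(\hat\nu_z)\le k^4r^2,
$$

and the second bound follows from the triangle inequality.

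*Hájek estimator.* By Chebyshev's inequality, $\hat\nu_z=1+O_p(r)$. Also, $\mathrm E|\hat\mu_z|\le k^2$. If $r\to0$, then $\Pr(\hat\nu_z\ge1/2)\to1$ and

$$
\hat\mu_z/\hat\nu_z-\hat\mu_z=\hat\mu_z(1-\hat\nu_z)/\hat\nu_z=O_p(r).
$$

Thus $\hat\tau_{\rm HA}-\hat\tau_{\rm HT}=O_p(r)$, and the two bounds give the stated rates. ∎

## A3 Proof of Proposition 1

Functions of disjoint sets of treatments are independent. Apply Lemma A1 with $\gamma_{ij}=\beta_i=0$. ∎

## A4 Proof of Proposition 2

**Lemma A2.** *Under complete randomization, let $S$ and $T$ be disjoint sets of $a$ and $b$ units. Let $F$ be a function of $\mathbf Z_S$, let $G$ be a function of $\mathbf Z_T$, and let $i\notin T$. Then*

$$
|\operatorname{Cov}(F,G)|\le\frac{a+b}{n}\|F\|_2\|G\|_2,
\qquad
|\operatorname{Cov}(Z_i,G)|\le\frac bn\|G\|_1 .
$$

*Proof.* For the second inequality, let $X$ be the number of treated units in $T$, and let $\pi=\mathrm E[Z_i\mid\mathbf Z_T]=(m-X)/(n-b)$. Then $\pi-m/n=(b\pi-X)/n$, and both $b\pi$ and $X$ lie in $[0,b]$. Hence

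$$
|\operatorname{Cov}(Z_i,G)|=\big|\mathrm E[(\pi-m/n)G]\big|\le(b/n)\|G\|_1 .
$$

For the first inequality, we may assume that $F$ and $G$ are not constant. Call two assignments in the support *adjacent* if they differ by exchanging one treated and one untreated unit. For a function $f$ on the support, let $\Delta(f)$ be the largest value of $|f(\mathbf z)-f(\mathbf z')|$ over adjacent assignments. Exchanges connect the support, so $\Delta(f)>0$ unless $f$ is constant.

*Step 1: conditioning contracts $\Delta$.* If $f$ is a function of $\mathbf Z_S$ and $h=\mathrm E[f\mid\mathbf Z_T]$, we claim that

$$
\Delta(h)\le\frac{a}{n-b}\,\Delta(f). \tag{A3}
$$

Given $\mathbf Z_T$, the treated units outside $T$ form a uniformly random set of known size, so $h$ depends only on that size. It is thus enough to compare adjacent $\mathbf z$ and $\mathbf z'$ that treat $t$ and $t+1$ units outside $T$, respectively.

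List the $n-b$ units outside $T$ in uniformly random order. Let $\mathbf W$ equal $\mathbf z$ on $T$ and treat the first $t$ units of the list. Let $\mathbf W'$ equal $\mathbf z'$ on $T$ and treat the first $t+1$. Then $h(\mathbf z)-h(\mathbf z')=\mathrm E[f(\mathbf W)-f(\mathbf W')]$. The assignments $\mathbf W$ and $\mathbf W'$ are adjacent. They agree on $S$ unless unit number $t+1$ of the list belongs to $S$, which has probability $a/(n-b)$. This proves (A3).

*Step 2: apply this to the most correlated pair.* Among all functions $f$ of $\mathbf Z_S$ and $g$ of $\mathbf Z_T$ with mean zero and variance one, choose a pair that maximizes $\lambda=\mathrm E[fg]$. The maximum exists by compactness. Since signs can be flipped, $\lambda\ge|\operatorname{Corr}(F,G)|$, and it suffices to show $\lambda\le(a+b)/n$. By symmetry, assume $\Delta(f)\le\Delta(g)$.

The function $h=\mathrm E[f\mid\mathbf Z_T]$ has mean zero, so maximality gives $\|h\|_2^2=\mathrm E[fh]\le\lambda\|h\|_2$. As $\mathrm E[hg]=\lambda$, it follows that

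$$
\|h-\lambda g\|_2^2=\|h\|_2^2-\lambda^2\le0 .
$$

Thus $h=\lambda g$, and (A3) gives

$$
\lambda\,\Delta(g)\le\frac a{n-b}\,\Delta(f)\le\frac a{n-b}\,\Delta(g).
$$

Therefore $\lambda\le a/(n-b)\le(a+b)/n$, where the last step uses $a\le n-b$. ∎

*Proof of Proposition 2.* The design makes $\hat\nu_0=\hat\nu_1=1$, so the estimators coincide. Because $q\ge2$ and $s\ge1$, Lemma A2 gives (A1) and (A2) with

$$
\gamma_{ij}=\frac{|S_i|+|S_j|}{n},\qquad\beta_i=\frac{|S_i|}{n}.
$$

By (1),

$$
r^2\le\frac{d_{\rm avg}+2C_1}{n}\le\frac{3d_{\rm avg}}n,
\qquad
\bar\beta=\frac{C_1}n\le\sqrt{\frac{d_{\rm avg}}n}.
$$

Lemma A1 now gives $\|\hat\tau-\tau_{\rm EATE}\|_2\le2k^2(r+\bar\beta)\le6k^2\sqrt{d_{\rm avg}/n}$. ∎

## A5 Proof of Proposition 3

Two sets of treatments are independent if no pair has a member in each set. This applies to $S_i$ and $S_j$ when $d_{ij}=e_{ij}=0$, and to $\{i\}$ and $N_i$ when $\rho(i)\notin S_i$. In the remaining cases, use the trivial bounds

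$$
|\operatorname{Cov}(F,G)|\le\|F\|_2\|G\|_2,\qquad
|\operatorname{Cov}(Z_i,H)|=\big|\mathrm E[(Z_i-p_i)H]\big|\le\|H\|_1 .
$$

Lemma A1 therefore applies with $\gamma_{ij}=e_{ij}$ and $\beta_i=\mathbf 1[\rho(i)\in S_i]$. These give $r^2=(d_{\rm avg}+e_{\rm avg})/n$ and $\bar\beta=R_{\rm sum}/n$. ∎

## A6 Proof of Proposition 4

**Lemma A3.** *Let $F$ and $G$ take finitely many values, and let $\alpha\ge\alpha(F,G)$. Let $a,b\in[1,\infty]$ satisfy $\theta=1-1/a-1/b\ge0$. Then, with $0^0=0$,*

$$
|\operatorname{Cov}(F,G)|\le K_\theta\,\alpha^\theta\,\|F\|_a\|G\|_b,
$$

*where $K_0=2$ and $K_\theta=4/\theta$ for $\theta>0$.*

*Proof.* If $\alpha=0$, the variables are independent. If $\alpha>0$ and $\theta=0$, the claim follows from Hölder's inequality. Otherwise, rescale so that $\|F\|_a=\|G\|_b=1$. Writing $F=\int(\mathbf 1[F>x]-\mathbf 1[0>x])\,dx$, and likewise for $G$, gives

$$
\operatorname{Cov}(F,G)=\iint c(x,y)\,dx\,dy,\qquad c(x,y)=\operatorname{Cov}\big(\mathbf 1[F>x],\mathbf 1[G>y]\big).
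$$

The covariance of two indicators is no larger in absolute value than the probability of either event or of its complement. Consequently,

$$
|c(x,y)|\le\min\big\{\alpha,\ \Pr(|F|\ge|x|),\ \Pr(|G|\ge|y|)\big\}.
$$

By Markov's inequality, $|c(x,y)|>u>0$ forces $u<\alpha$, $|x|\le u^{-1/a}$ and $|y|\le u^{-1/b}$. The last two conditions define a rectangle of area $4u^{\theta-1}$. Hence

$$
\iint|c|=\int_0^\infty\operatorname{area}\{|c|>u\}\,du\le\int_0^\alpha4u^{\theta-1}\,du=\frac{4\alpha^\theta}{\theta}.\qquad ∎
$$

*Proof of Proposition 4.* Taking functions of random vectors cannot increase their mixing coefficient. Lemma A3 with $(a,b)=(q,q)$ and with $(a,b)=(\infty,s)$ thus gives (A1) and (A2) with

$$
\gamma_{ij}=K_{1-2/q}\,\alpha(\mathbf Z_{S_i},\mathbf Z_{S_j})^{1-2/q},
\qquad
\beta_i=K_{1-1/s}\,\alpha(Z_i,\mathbf Z_{N_i})^{1-1/s}.
$$

Then $r^2=(d_{\rm avg}+K_{1-2/q}\,\alpha_{\rm ext})/n\to0$ and $\bar\beta=K_{1-1/s}\,\alpha_{\rm int}/n$. The constants do not depend on $n$, so Lemma A1 gives both rates. ∎
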